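\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}
\newcommand{\hp}{\widehat{\mathbf P}}
\newcommand{\he}{\widehat{\mathbf E}}
\newcommand{\oF}{\overline F}
\newcommand{\bl}{\bar\lambda}
\newcommand{\bz}{\bar z}

\begin{document}
\title[Area under excursion beyond the square-root boundary]{Exact tail asymptotics for the area under a random walk excursion beyond the square-root boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact tail asymptotics of the area under the positive excursion of a random walk with negative drift and finite variance. The class of increments contains the lognormal law, the Weibull laws with any parameter $\beta<1$, and almost exponential tails such as $e^{-y/\log y}$. Within this class, the classical one-jump formula and the random walk form of a conjecture of Kulik and Palmowski hold if and only if the tail is square-root insensitive.
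\end{abstract}
\maketitle

\section{Introduction and statement of results}

Consider a random walk $S_0=0$, $S_n=X_1+\dots+X_n$, whose increments are independent copies of a random variable $X$ with mean $-a<0$, distribution $F$ and tail $\oF(y)=\pr(X>y)$. The length and the area of its first positive excursion are
\[
\tau:=\min\{n\ge1:S_n\le0\},\qquad A_\tau:=\sum_{k=0}^{\tau-1}S_k .
\]
Our subject is the behaviour of $\pr(A_\tau>x)$ for large $x$ when $F$ is heavy-tailed.

For regularly varying tails, Borovkov, Boxma and Palmowski~\cite{BBP03} obtained
\begin{equation}\label{onejump}
\pr(A_\tau>x)\sim\e\tau\,\oF(\sqrt{2ax}),\quad x\to\infty.
\end{equation}
Kulik and Palmowski~\cite[Conjecture 2.2]{KP11} conjectured that, in a queue with subexponential service times, a large area under the workload is asymptotically as likely as a correspondingly long busy period. The random walk form of this conjecture is
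\begin{equation}\label{conj}
\pr(A_\tau>x)\sim\pr\bigl(\tau>\sqrt{2x/a}\bigr),\quad x\to\infty.
\end{equation}
It was formulated by Denisov, Perfilev and Wachtel~\cite{DPW}, whose work is the closest to ours. They assume a finite variance and
\begin{equation}\label{dpw}
\oF(y)\sim y^{-2}e^{-g_0(y)},\qquad g_0(y)/y^{\gamma_0}\downarrow0,\qquad yg_0'(y)\to\infty,
\end{equation}
and prove \eqref{onejump} for $\gamma_0<1/2$. For $\gamma_0<1$ they determine the asymptotics of $\log\pr(A_\tau>x)$. They expect that both \eqref{onejump} and \eqref{conj} fail for Weibull tails with parameter $\beta>1/2$, and that a Cram\'er series enters the answer there. To our knowledge, exact asymptotics in this range have not been available.

The following heuristics show what changes at $\beta=1/2$. After an early jump of size about $t=\sqrt{2ax}$, the walk needs about $n=t/a$ steps to come down. Raising the $j$th of these steps by one unit adds about $n-j$ to the area, and so does raising the jump by $1-j/n$. Hence the jump needed for area $x$ fluctuates around $t$ with variance $\sigma^2n/3$, where $\sigma^2=\mathbf{Var}(X)$. For the length of the excursion all the weights equal one and the variance is $\sigma^2n$. Once $\oF$ is sensitive to shifts of order $\sqrt t$, these fluctuations matter, and they affect $A_\tau$ and $\tau$ differently.

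\subsection{Main results}

We assume throughout that $\sigma^2<\infty$ and that
\begin{equation}\label{class}
\oF(y)\sim e^{-g(y)},\qquad \frac{g(y)}{y}\to0,\qquad \frac{g(y)-yg'(y)}{\log y}\to\infty,\qquad y\to\infty,
\end{equation}
where $g$ is eventually nondecreasing and continuously differentiable. Condition \eqref{dpw} with any $\gamma_0<1$ implies \eqref{class}. Indeed, $g=g_0+2\log y$ satisfies $g-yg'\ge(1-\gamma_0)g_0$ for large $y$, and $g_0/\log y\to\infty$. The class also contains tails such as $\exp\{-y/(\log y)^\kappa\}$, $\kappa>0$, which satisfy \eqref{dpw} for no $\gamma_0<1$.

The answer is expressed through a truncated cumulant function. Put
\[
t=\sqrt{2ax},\qquad s^2=\frac{\sigma^2}{3a},\qquad \rho=s\sqrt t,\qquad b=t^{1/8},\qquad \bl=\frac{g(2b)}{2b},
\]
and let $\Lambda(\theta)=\log\e[e^{\theta X}\mid X\le b]$ and $\hat a=-\Lambda'(0)$. For $0\le\lambda\le\bl$ define
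\[
H(\lambda)=\Bigl(-\frac2{\hat a}\int_0^\lambda\Lambda(\theta)\,d\theta\Bigr)^{1/2},\qquad K(\lambda)=\lambda-H(\lambda).
\]
For large $t$ these functions are well defined, and $K(\lambda)=(1+o(1))s^2\lambda^2/2$. Let
\[
I(z)=\max_{0\le\lambda\le\bl}\bigl(\lambda z-tK(\lambda)\bigr)\quad(z\ge0),\qquad I(z)=\frac{z^2}{2\rho^2}\quad(z<0),
\]
and
\[
p(z)=\frac{e^{-I(z)}}{\rho\sqrt{2\pi}},\qquad G(z)=\int_z^\infty p(w)\,dw,\qquad \bz=tK'(\bl).
\]
All these objects depend on $t$, and limits are taken as $t\to\infty$.

Our first result is a Cram\'er-type theorem for the descent that follows the big jump. For $v>0$ set
\[
\tau_v=\min\{k\ge1:v+S_k\le0\},\qquad A(v)=\sum_{k=0}^{\tau_v-1}(v+S_k).
\]
Let $\hp$ be the measure under which the increments are i.i.d.\ with the law of $X$ given $X\le b$.

\begin{proposition}\label{prop:high}
Uniformly in $z\le\bz$,
\[
\hp(A(t-z)>x)\sim G(z).
\]
\end{proposition}

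The main theorem needs no assumptions beyond \eqref{class} and finite variance.

\begin{theorem}\label{thm:main}
As $x\to\infty$,
\[
\pr(A_\tau>x)\sim\frac{\e\tau}{\rho\sqrt{2\pi}}\int_{-\infty}^{\infty}\oF(t-z)\,e^{-I(z)}\,dz .
\]
\end{theorem}

A mild smoothness condition, satisfied by the lognormal, Weibull and almost exponential examples above, allows one to evaluate the integral.

\begin{theorem}\label{thm:saddle}
Assume also that $g$ is eventually twice continuously differentiable and that $yg''(y)\to0$. Then, for large $t$, the equation
\[
\lambda=g'\bigl(t-tK'(\lambda)\bigr)
\]
has a unique solution $\lambda_t\in[0,\bl]$. With $z_t=tK'(\lambda_t)$,
\[
\pr(A_\tau>x)\sim\e\tau\,\exp\bigl\{-g(t-z_t)-\lambda_tz_t+tK(\lambda_t)\bigr\}.
\]
\end{theorem}

\begin{corollary}\label{cor:weibull}
Let $\oF(y)\sim e^{-y^\beta}$ with $1/2\le\beta<1$, and let $\e|X|^{1/(1-\beta)}<\infty$. Put $k=\lfloor1/(1-\beta)\rfloor$. Then
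\[
\pr(A_\tau>x)\sim\e\tau\,\exp\Bigl\{-t^\beta+\sum_{j=2}^kc_j\,t^{1-j(1-\beta)}\Bigr\},\qquad t=\sqrt{2ax},
\]
where the $c_j$, defined in \eqref{cj}, depend only on $\beta$ and the cumulants $\kappa_1,\dots,\kappa_k$ of $X$. In particular,
\[
c_2=\frac{\beta^2\sigma^2}{6a},\qquad\text{and, if $k\ge3$,}\quad c_3=\beta^3\Bigl(\frac{\kappa_3}{24a}+\frac{(5-4\beta)\sigma^4}{72a^2}\Bigr).
\]
\end{corollary}

Finally, we determine exactly when \eqref{onejump} and \eqref{conj} are true.

\begin{theorem}\label{thm:iff}
Each of \eqref{onejump} and \eqref{conj} is equivalent to square-root insensitivity,
\begin{equation}\label{sqrt}
\oF(y-\sqrt y)\sim\oF(y),\quad y\to\infty.
\end{equation}
If $\oF(y)\sim e^{-y^\beta}$, then
\begin{equation}\label{ratio}
\lim_{x\to\infty}\frac{\pr(A_\tau>x)}{\pr(\tau>\sqrt{2x/a})}=
\begin{cases}1,&0<\beta<1/2,\\ e^{-\sigma^2/(12a)},&\beta=1/2,\\ 0,&1/2<\beta<1.\end{cases}
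\end{equation}
\end{theorem}

\subsection{Discussion and organisation of the paper}

If \eqref{dpw} holds with $\gamma_0<1/2$, then $g'(y)=o(y^{-1/2})$ and \eqref{sqrt} follows. So Theorem~\ref{thm:iff} contains the exact asymptotics of~\cite{DPW}, and it confirms the two expectations stated there. Regularly varying tails lie outside \eqref{class} and are covered by~\cite{BBP03}. We treat only random walks and make no claim about the continuous-time workload.

For sums $S_n$, results analogous to Theorem~\ref{thm:saddle} are due to Nagaev~\cite{N69} and Rozovskii~\cite{R93}. Denisov and Shneer~\cite{DS13} derived from such results the tail of $\tau$, for Weibull-type laws on both sides of $\beta=1/2$. The importance of \eqref{sqrt} for busy periods and random sampling was recognised in~\cite{AKS99,FK00,JM04}.

Several of our tools are borrowed. The integrated cumulant function and the linearly decreasing tilt come from the light-tailed theory of Duffy and Meyn~\cite{DM14} and Perfilev and Wachtel~\cite{PW18}. Lemma~\ref{lem:mgf} sharpens the exponential bound of~\cite{DPW}. Counting the jumps above a truncation level, with an estimate like Lemma~\ref{lem:conv}, is the method of Denisov, Dieker and Shneer~\cite{DDS08}. The Fourier argument in Lemma~\ref{lem:local} is of the kind used by Stone~\cite{S65}.

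Section~\ref{sec:high} contains the proof of Proposition~\ref{prop:high}. In Section~\ref{sec:main} we show that only one early jump contributes and obtain Theorem~\ref{thm:main}. The integral is evaluated in Section~\ref{sec:saddle}, and Theorem~\ref{thm:iff} is proved in Section~\ref{sec:iff}.

\section{Proof of Proposition~\ref{prop:high}}\label{sec:high}

We take $t$ large throughout. The letters $c,C$ denote positive constants independent of $t$ and of the running variables, and $O(t^{-\infty})$ means $O(t^{-r})$ for every $r$. We write $\xi$ for a standard normal variable and $\overline\Phi$ for its tail.

We begin with some consequences of \eqref{class}. Let $q(y)=g(y)/y$, so that $q'=-(g-yg')/y^2$. Fix a large $y_0$ and redefine $g(y)=q(y_0)y$ on $[0,y_0]$. Then $q$ is nonincreasing, $0\le g'\le q$, the function $g$ is Lipschitz, and $ce^{-g}\le\oF\le Ce^{-g}$ on $[0,\infty)$. The function $\omega(y)=\inf_{u\ge y}(g(u)-ug'(u))$ is nondecreasing and $\omega(y)/\log y\to\infty$. Integration of $q'$ gives
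\[
q(y)-q(u)\ge\omega(y)(1/y-1/u),\qquad y_0<y\le u.
\]
Since $g(y)+g(u)-g(y+u)=y(q(y)-q(y+u))+u(q(u)-q(y+u))$, we get
\begin{equation}\label{subadd}
g(y)+g(u)-g(y+u)\ge\omega(y\wedge u),\qquad y,u>y_0.
\end{equation}
Also $\bl=q(2b)\to0$, $b\bl\to\infty$, and $q(2b)-q(4b)\ge\omega(2b)/(4b)\ge1/b$. Hence
\begin{equation}\label{lip}
g'(y)\le q(y)\le\bl-1/b,\qquad y\ge4b.
\end{equation}

Let $F_\theta$ be the probability measure proportional to $e^{\theta y}1\{y\le b\}F(dy)$. Its mean is $\Lambda'(\theta)$ and its variance is $\Lambda''(\theta)$.

\begin{lemma}\label{lem:tilt}
Uniformly in $0\le\theta\le\bl+1/b$, we have $\Lambda'(\theta)\to-a$ and $\Lambda''(\theta)\to\sigma^2$, and $y^2$ is uniformly integrable with respect to $F_\theta$. There is $u_0>0$ such that the characteristic function of each $F_\theta$ is at most $e^{-\sigma^2u^2/4}$ in modulus for $|u|\le u_0$. Moreover, $a\le\hat a=a+O(t^{-\infty})$.
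\end{lemma}

\begin{proof}
For $0<y\le b$ we have $y\bl\le yq(2y)=g(2y)/2$. Therefore
\begin{equation}\label{dom}
e^{\theta y}1\{y\le b\}\le e^{1+g(2y^+)/2},\qquad y\in\mathbb R.
\end{equation}
By \eqref{subadd}, $g(2y)/2-g(y)\le-\omega(y)/2$ for $y>y_0$. Summing over unit intervals, we see that $\e[(X^+)^re^{g(2X^+)/2}]<\infty$ for every $r\ge0$. The left side of \eqref{dom} tends to $1$ for each $y$, uniformly in $\theta$. Dominated convergence gives the first assertions. By uniform integrability, the characteristic function of the centred $F_\theta$ is $1-\Lambda''(\theta)u^2/2+o(u^2)$ as $u\to0$, uniformly in $\theta$ and $t$. This gives the second assertion. The last one holds because $X^+$ has all moments.
\end{proof}

\begin{lemma}\label{lem:rate}
We have $K(0)=K'(0)=0$, and $K''=s^2+o(1)$ uniformly on $(0,\bl]$.
\end{lemma}

\begin{proof}
Let $\psi(\lambda)=\int_0^\lambda(\Lambda(\theta)+\hat a\theta)\,d\theta$. Then $H=\lambda\sqrt{1-\zeta}$ with $\zeta=2\psi/(\hat a\lambda^2)$. By Lemma~\ref{lem:tilt}, uniformly in $\lambda$,
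\[
\psi''\sim\sigma^2\lambda,\qquad\psi'\sim\sigma^2\lambda^2/2,\qquad\psi\sim\sigma^2\lambda^3/6.
\]
Thus $\zeta\sim s^2\lambda$, and
\[
\zeta'=\frac2{\hat a}\Bigl(\frac{\psi'}{\lambda^2}-\frac{2\psi}{\lambda^3}\Bigr)\to s^2,\qquad
\lambda\zeta''=\frac2{\hat a}\Bigl(\frac{\psi''}{\lambda}-\frac{4\psi'}{\lambda^2}+\frac{6\psi}{\lambda^3}\Bigr)\to0 .
\]
It follows that $H'(0)=1$ and
\[
K''=-H''=\frac{\zeta'+\lambda\zeta''/2}{\sqrt{1-\zeta}}+\frac{\lambda(\zeta')^2}{4(1-\zeta)^{3/2}}\to s^2.\qedhere
\]
\end{proof}

Consequently $\bz\sim\rho^2\bl$, so $\bz/\rho\to\infty$ and $\bz=o(t)$. The function $I$ is convex and continuously differentiable, with $I(0)=I'(0)=0$. For $z\ge0$ the maximum in its definition is attained at $\lambda=I'(z)$, and $z=tK'(\lambda)$ if $z\le\bz$. Furthermore,
\begin{equation}\label{Isecond}
I''=(1+o(1))\rho^{-2}\ \text{ on }(-\infty,\bz)\setminus\{0\},\qquad I'=\bl\ \text{ on }[\bz,\infty).
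\end{equation}
Thus $I(\rho u)\to u^2/2$, and for each fixed $\eta>0$,
\begin{equation}\label{Ilower}
I(\rho u)\ge\eta|u|-C_\eta,\qquad u\in\mathbb R.
\end{equation}
For $z,w\ge0$ we have $I'(z)w\le I(z+w)-I(z)\le I'(z)w+w^2/\rho^2$. Integrating these estimates, we obtain
\begin{gather}
\sup_u|G(\rho u)-\overline\Phi(u)|\to0,\qquad e^{-I(z^+)}\le C\rho\,G(z)\quad(z\in\mathbb R),\label{G1}\\
G(z)\le\frac{p(z)}{I'(z)}\quad(z>0),\qquad G(z)\sim\frac{p(z)}{I'(z)}\quad\text{if }z/\rho\to\infty.\label{G2}
\end{gather}

Next we replace the area by a linear functional. For $v=t-z$ and $m\ge1$ put
\[
Y_m=\frac1m\Bigl(\sum_{k=0}^{m-1}(v+S_k)-x\Bigr)=v-\frac xm+\sum_{j=1}^m\Bigl(1-\frac jm\Bigr)X_j .
\]
On $\{\tau_v=m\}$, the inequalities $A(v)>x$ and $Y_m>0$ are equivalent. For $0<\lambda\le\bl$ let
\[
\nu=\frac{\lambda t}{\hat aH(\lambda)}\sim\frac ta,\qquad D_m=tH(\lambda)\frac{(m-\nu)^2}{2m\nu}\ge0 .
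\]

\begin{lemma}\label{lem:mgf}
Uniformly in $z\in\mathbb R$, $m\ge1$ and $0<\lambda\le\bl$,
\[
\he e^{\lambda Y_m}=\exp\{-\lambda z+tK(\lambda)-D_m+O(\lambda)\}.
\]
\end{lemma}

\begin{proof}
Since $\Lambda$ is monotone on $[0,\bl]$,
\[
\sum_{j=1}^m\Lambda\bigl(\lambda(1-j/m)\bigr)=\frac m\lambda\int_0^\lambda\Lambda(\theta)\,d\theta+O(\lambda)=-\frac{m\hat aH^2(\lambda)}{2\lambda}+O(\lambda).
\]
Also $x=t^2/(2\hat a)+o(1)$ by Lemma~\ref{lem:tilt}. It remains to note that
\[
\frac{\lambda t^2}{2\hat am}+\frac{m\hat aH^2(\lambda)}{2\lambda}=\frac{tH(\lambda)}2\Bigl(\frac\nu m+\frac m\nu\Bigr)=tH(\lambda)+D_m
\]
and that $\lambda v-tH(\lambda)=-\lambda z+tK(\lambda)$.
\end{proof}

For $0\le\lambda\le\bl$ define $d\pr_m=e^{\lambda Y_m}d\hp/\he e^{\lambda Y_m}$. Under $\pr_m$ the increments are independent, and $X_j$ has law $F_{\theta_j}$ with $\theta_j=\lambda(1-j/m)^+$. Let $d=\lceil\sqrt t\,\rceil$, $T=\lceil3t/a\rceil$ and
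\[
\Delta=\frac1d\max_{0\le k\le T}|S_k-\e_mS_k|,\qquad \Delta^+=\frac1d\max_{0\le k\le T}(S_k-\e_mS_k).
\]

\begin{lemma}\label{lem:local}
Let $0\le\lambda\le\bl$ and $t/(3a)\le m\le2t/a$.
\begin{itemize}
\item[(a)] For every interval $J$ of length one and every $u>0$, we have $\pr_m(Y_m\in J)\le C/\rho$ and
\[
\pr_m(Y_m\in J,\Delta>u)\le\frac{C}{\rho u^2},\qquad \pr_m(Y_m\in J,\Delta^+>u)\le\frac{Ce^{-u}}{\rho}.
\]
\item[(b)] If $m\sim t/a$, then $(Y_m-\e_mY_m)/\rho$ converges in law to $\xi$ under $\pr_m$. If also $\e_mY_m=o(\rho)$ and $\lambda\rho\to\infty$, then
\[
\e_m[e^{-\lambda Y_m};Y_m>0]\sim\frac1{\lambda\rho\sqrt{2\pi}}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Split the increments into the two groups $j\le m/2$ and $m/2<j\le T$. In each group the squares of the weights $(1-j/m)^+$ sum to at least $ct$. So, by Lemma~\ref{lem:tilt}, the contribution $W$ of either group to $Y_m$ satisfies $|\e_me^{\mathrm iuW}|\le e^{-ctu^2}$ for $|u|\le u_0$. Esseen's inequality~\cite[Chapter III]{Petrov} gives
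\[
\sup_y\pr_m(y\le W\le y+1)\le C\int_{-u_0}^{u_0}|\e_me^{\mathrm iuW}|\,du\le C/\rho .
\]
This proves the first bound.

Define $\Delta_l$ and $\Delta_l^+$, $l=1,2$, like $\Delta$ and $\Delta^+$ but from the partial sums of the $l$th group. Then $\Delta\le\Delta_1+\Delta_2$ and $\Delta^+\le\Delta_1^++\Delta_2^+$. Kolmogorov's inequality gives $\pr_m(\Delta_l>u/2)\le Cu^{-2}$. Since $2/d\le1/b$, Lemma~\ref{lem:tilt} shows that $\e_me^{2(X_j-\e_mX_j)/d}\le e^{C/d^2}$. Hence $\pr_m(\Delta_l^+>u/2)\le Ce^{-u}$ by Doob's inequality. Now condition on the group with the large deviation and apply the concentration bound to the other group.

(b) The variance of $Y_m$ is asymptotic to $\sigma^2m/3\sim\rho^2$, and the Lindeberg condition follows from Lemma~\ref{lem:tilt}. This gives the first claim.

For the second, let $\chi(u)=\e_me^{\mathrm iuY_m}$. Then $\chi(u/\rho)\to e^{-u^2/2}$, and $|\chi(u/\rho)|\le e^{-cu^2}$ for $|u|\le u_0\rho$. Let $f$ be a Schwartz function whose Fourier transform $\hat f$ has compact support. Since $\lambda\to0$ and $\lambda\rho\to\infty$, dominated convergence yields
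\[
\lambda\rho\,\e_mf(\lambda Y_m)=\frac1{2\pi}\int\hat f\Bigl(\frac u{\lambda\rho}\Bigr)\chi\Bigl(\frac u\rho\Bigr)du\to\frac1{\sqrt{2\pi}}\int f(y)\,dy .
\]
By (a), the measures $\lambda\rho\,\pr_m(\lambda Y_m\in\cdot)$ have uniformly bounded mass on unit intervals. The functions $f$ above are dense in the Schwartz space, so every vague limit point of these measures is $dy/\sqrt{2\pi}$. The same uniform bound allows us to integrate $e^{-y}1\{y>0\}$ in the limit.
\end{proof}

\noindent{\it Completion of the proof of Proposition~\ref{prop:high}.}
It is enough to consider sequences along which $z/\rho$ has a limit in $[-\infty,\infty]$. Since $A(v)$ is nondecreasing in $v$, the case of the limit $-\infty$ follows from the case of finite limits and \eqref{G1}. Two cases remain, and in both $v=t-z\sim t$.

\emph{Case 1: $z/\rho\to u\in\mathbb R$.} Take $\lambda=0$, so that $\pr_m=\hp$, and put $\nu=v/\hat a$.

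\emph{Case 2: $z/\rho\to\infty$ and $z\le\bz$.} Take $\lambda=I'(z)$, with $\nu$ as defined above. Then $\lambda\rho\to\infty$. Since $HH'=-\Lambda/\hat a$, we have $v=tH'(\lambda)=-\nu\Lambda(\lambda)/\lambda$.

\smallskip
\emph{Step 1: the mean path.} The function $\mu_m(k)=v+\e_mS_k$ is decreasing, with increments $-a+o(1)$. In Case 2, comparison of a sum with an integral gives
\[
\mu_m(m)=v+m\Lambda(\lambda)/\lambda+O(1)=(m-\nu)\Lambda(\lambda)/\lambda+O(1).
\]
In Case 1, $\mu_m(k)=-\hat a(k-\nu)$. So in both cases, uniformly in $k$ and $m$,
\begin{equation}\label{path}
\mu_m(k)=-a(k-\nu)+o\bigl(|k-m|+|m-\nu|\bigr)+O(1).
\end{equation}

Now let $m-\nu=O(\sqrt t)$. We claim that
\begin{equation}\label{meanY}
\e_mY_m=-z+O(1)\ \text{ in Case 1},\qquad \e_mY_m=o(\rho)\ \text{ in Case 2}.
\end{equation}
In Case 1,
\[
\e_mY_m=v-\frac{t^2}{2\hat am}-\frac{\hat am}2+O(1)=-z-\frac{(t-\hat am)^2}{2\hat am}+O(1),
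\]
which gives the claim. In Case 2, $\e_mY_m=v-t^2/(2\hat am)+\ell m+O(1)$, where
\[
\ell=\frac1{\lambda^2}\int_0^\lambda\theta\Lambda'(\theta)\,d\theta=\frac{\Lambda(\lambda)}\lambda+\frac{\hat aH^2(\lambda)}{2\lambda^2}=-\frac a2+o(1).
\]
The function $m\mapsto v-t^2/(2\hat am)+\ell m$ vanishes at $m=\nu$, and its derivative is $o(1)$ for $m\sim\nu$. This proves \eqref{meanY}.

\smallskip
\emph{Step 2: comparison of $A(v)$ with $Y_m$.} Let $n=\lfloor\nu\rfloor$ and $m=n+id$, where $i\ne0$ is an integer with $|i|d\le n/2$. Let $h\ge1$ be a fixed integer. On the event $\{m\le\tau_v<m+hd\}$,
\[
0\le A(v)-x-mY_m=\sum_{k=m}^{\tau_v-1}(v+S_k)\le hd\bigl(\mu_m(m)^++d\Delta^+\bigr).
\]
By \eqref{path}, there is a constant $C_0$ such that on this event
\begin{equation}\label{compare}
Y_m>0\ \Longrightarrow\ A(v)>x\ \Longrightarrow\ Y_m>-C_0h(|i|+\Delta^+).
\end{equation}
Fix a large integer $R$ and let $\mathcal C=\{n-Rd\le\tau_v<n+Rd\}$. This is the event above for $i=-R$ and $h=2R$. For $m=n-Rd$, relation \eqref{path} also shows that
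\begin{equation}\label{central}
\{\Delta\le aR/2\}\subset\mathcal C.
\end{equation}

In Case 1, take $m=n-Rd$. Then \eqref{compare}, \eqref{central} and Kolmogorov's inequality give
\[
\hp(Y_m>0)-CR^{-2}\le\hp(A(v)>x)\le\hp(Y_m>-C_R)+CR^{-2}.
\]
By \eqref{meanY} and Lemma~\ref{lem:local}(b), the two outer probabilities tend to $\overline\Phi(u)$. Letting $R\to\infty$ and using \eqref{G1}, we finish this case.

From now on we are in Case 2. By Lemma~\ref{lem:mgf}, for any event $\mathcal A$,
\begin{equation}\label{change}
\hp(\mathcal A)=e^{-I(z)-D_m+O(\lambda)}\,\e_m[e^{-\lambda Y_m};\mathcal A].
\end{equation}

\smallskip
\emph{Step 3: the central window.} Take $m=n-Rd$, so that $D_m=O(\lambda R^2)\to0$. By \eqref{compare} and Lemma~\ref{lem:local}(a),
\begin{align*}
\e_m[e^{-\lambda Y_m};A(v)>x,\mathcal C,Y_m\le0]
&\le\sum_{l\ge0}e^{\lambda(l+1)}\pr_m\Bigl(-l-1<Y_m\le-l,\ \Delta^+>\frac l{2C_0R}-R\Bigr)\\
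&\le C_R/\rho=o\bigl(1/(\lambda\rho)\bigr).
\end{align*}
On $\mathcal C\cap\{Y_m>0\}$ we have $A(v)>x$. By \eqref{central} and Lemma~\ref{lem:local}(a),
\[
\e_m[e^{-\lambda Y_m};Y_m>0,\mathcal C^c]\le\sum_{l\ge0}e^{-\lambda l}\frac C{\rho R^2}\le\frac C{\lambda\rho R^2}.
\]
Combining these bounds with Lemma~\ref{lem:local}(b), \eqref{meanY} and \eqref{change}, we get
\begin{equation}\label{step3}
\hp(A(v)>x,\mathcal C)=\bigl(1+O(R^{-2})+o(1)\bigr)\,p(z)/\lambda .
\end{equation}

\smallskip
\emph{Step 4: the other values of $\tau_v$.} Let $m=n+id$ with $R\le|i|\le n/(2d)$, and let $\mathcal C_i=\{m\le\tau_v<m+d\}$. On $\mathcal C_i$ we have $\Delta>a|i|/3$. To see this, use \eqref{path} at $k=\tau_v-1$ if $i>0$, and at $k=\tau_v$ if $i<0$. Split the range of $Y_m$ at $-2C_0|i|$ into unit intervals. If $A(v)>x$ and $Y_m\le-2C_0|i|-l$, then $\Delta^+>|i|+l/C_0$ by \eqref{compare}. Therefore Lemma~\ref{lem:local}(a) gives
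\begin{align*}
\e_m[e^{-\lambda Y_m};A(v)>x,\mathcal C_i]
&\le\frac C\rho e^{2C_0\lambda|i|}\sum_{l\ge0}\Bigl(\frac{e^{-\lambda l}}{i^2}+e^{\lambda(l+1)-|i|-l/C_0}\Bigr)
\le\frac{Ce^{2C_0\lambda|i|}}{\lambda\rho\,i^2}.
\end{align*}
If $R$ is large, then $D_m\ge c\lambda i^2\ge2C_0\lambda|i|$. So by \eqref{change} all the events $\mathcal C_i$ together contribute at most $CR^{-1}p(z)/\lambda$.

The values $m$ of $\tau_v$ not yet covered satisfy $|m-\nu|>\nu/3$, and for them $D_m\ge c\lambda(m+t)$. By \eqref{change}, their contribution is at most
\[
\sum_{m:\,|m-\nu|>\nu/3}\hp(Y_m>0)\le C\lambda^{-1}e^{-I(z)-c\lambda t}=o\bigl(p(z)/\lambda\bigr),
\]
because $\lambda t\ge\sqrt t$. Adding these bounds to \eqref{step3} and letting $R\to\infty$, we obtain $\hp(A(v)>x)\sim p(z)/\lambda$. By \eqref{G2} this is asymptotic to $G(z)$.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

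Put
\[
Q=\int\oF(t-z)p(z)\,dz=\e G(t-X).
\]
We have to prove that $\pr(A_\tau>x)\sim Q\,\e\tau$. Since $G$ is decreasing, \eqref{G1} gives
\begin{equation}\label{Qlower}
Q\ge\oF(t-z)G(z),\qquad Q\ge\oF(t)/3=e^{-o(t)},\qquad \e e^{-I((t-X)^+)}\le C\rho Q .
\end{equation}
The first lemma shows that jumps below $t-\bz$ are too small to matter.

\begin{lemma}\label{lem:small}
Each of the quantities
\[
e^{-I(t)},\qquad\e[e^{-I(t-X)};X\le t-\bz],\qquad\e[G(t-X);X\le t-\bz],\qquad\int_{\bz}^\infty\oF(t-z)p(z)\,dz
\]
is $O(t^{-\infty})Q$.
\end{lemma}

\begin{proof}
Let $\lambda_1=\bl-1/b$ and $z_1=tK'(\lambda_1)$. By \eqref{lip}, the function $\lambda_1y-g(y)$ is nonnegative and nondecreasing on $[4b,\infty)$. For $y\le4b$ we have $\oF(y)e^{\lambda_1y}\le e^b$. Hence
\[
\oF(t-z)\le Ce^{b}e^{\lambda_1(z-z_1)}\oF(t-z_1),\qquad z\ge z_1.
\]
By \eqref{Isecond}, for $z\ge\bz$,
\[
I(z)\ge I(z_1)+\lambda_1(z-z_1)+ct/b^2+(z-\bz)/b.
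\]
Also $\oF(t-z_1)e^{-I(z_1)}\le C\rho Q$ by \eqref{G1} and \eqref{Qlower}. Since $t/b^2=b^6$, we conclude that
\[
\oF(t-z)e^{-I(z)}\le O(t^{-\infty})\,e^{-(z-\bz)/b}\,Q,\qquad z\ge\bz .
\]
Taking $z=t$ bounds the first quantity, and integrating bounds the fourth. The second is at most $C\sum_{l\ge1}\oF(t-\bz-l)e^{-I(\bz+l)}$. The third is at most the second, by \eqref{G2}.
\end{proof}

The next lemma will exclude several large jumps.

\begin{lemma}\label{lem:conv}
There is $\delta=O(t^{-\infty})$ such that, for all $r\ge1$ and $y\in\mathbb R$,
\[
\pr\Bigl(S_r>y,\ \min_{j\le r}X_j>b\Bigr)\le\delta^{r-1}\oF(y\vee b).
\]
\end{lemma}

\begin{proof}
The case $r=1$ is trivial. Let $r=2$. If $y\le2b$, then by \eqref{subadd} the probability is at most $\oF(b)^2\le Ce^{-\omega(b)}\oF(2b)$. If $y>2b$, it is at most
\[
\oF(y/2)^2+2\sum_{l\ge0:\ b+l<y/2}\oF(b+l)\oF(y-b-l-1)\le C\oF(y)\sum_{l\ge0}e^{-\omega(b+l)},
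\]
by \eqref{subadd} and the Lipschitz property of $g$. So we may take $\delta=C\sum_{l\ge0}e^{-\omega(b+l)}$. For the induction step, condition on $X_{r+1}$. This bounds the probability for $r+1$ by $\delta^{r-1}\pr(S_2>y,X_1\wedge X_2>b)$.
\end{proof}

Write $A_m=\sum_{k=0}^{m-1}S_k$. The event $\{A_\tau>x\}$ is the disjoint union of the events
\[
\Omega_m=\{S_1>0,\dots,S_{m-1}>0,\ A_{m-1}\le x<A_m\},\qquad m\ge2.
\]
Let $B_m=\{j<m:X_j>b\}$, and define
\[
P_k=\sum_{m\ge k+2}\pr\bigl(\Omega_m,\ B_m=\{k+1\},\ X_{k+1}>t-\bz\bigr).
\]

\begin{lemma}\label{lem:reduce}
We have $\pr(A_\tau>x)=\sum_{0\le k\le b^2}P_k+o(Q)$.
\end{lemma}

\begin{proof}
Let $N=\lfloor t^4\rfloor$. If $\Omega_m$ occurs for some $m>N$, then $0<S_k\le x$ for $1\le k<N$. Put $l=\lceil2x/a\rceil$. By the law of large numbers, $\pr(S_l>-x)\le1/2$. Considering consecutive blocks of $l$ steps, we get
\[
\sum_{m>N}\pr(\Omega_m)\le2^{-\lfloor(N-1)/l\rfloor}\le e^{-ct^2}=o(Q).
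\]

Now let $m\le N$. Condition on $B_m=B$ and on $(X_j)_{j\in B}$, and put $v=\sum_{j\in B}X_j$. The other increments before time $m$ are then i.i.d.\ with law $F_0$. Let $k<m$ be such that $B$ does not meet $\{1,\dots,k\}$; the choice $k=0$ is always allowed. On $\Omega_m$,
\[
S_k\ge0\qquad\text{and}\qquad\widetilde Y:=v-\frac xm+\sum_{j<m,\ j\notin B}\Bigl(1-\frac jm\Bigr)X_j>0 .
\]
So the conditional probability of $\Omega_m$ is at most the conditional mean of $e^{\lambda\widetilde Y+S_k/b}$, where we choose $\lambda=I'((t-v)^+)$. For $0\le\theta\le\bl$, Lemma~\ref{lem:tilt} gives $e^{-\Lambda(\theta)}\le2$ and $\Lambda(\theta+1/b)\le\Lambda(\theta)-a/(2b)$. Applying Lemma~\ref{lem:mgf} if $v<t$ (otherwise $\lambda=0$), we obtain
\begin{equation}\label{chernoff}
\pr\bigl(\Omega_m\mid B_m=B,(X_j)_{j\in B}\bigr)\le2^{|B|+1}e^{-I((t-v)^+)}e^{-ak/(2b)}.
\end{equation}
We sum this bound over $m\le N$ in four situations.

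(i) If $B=\emptyset$, the total is at most $2Ne^{-I(t)}$.

(ii) Let $|B|=r\ge2$. The map $v\mapsto e^{-I((t-v)^+)}$ is a continuous distribution function. Integrating Lemma~\ref{lem:conv} against it, we bound the total by
\[
N\sum_{r\ge2}N^r2^{r+1}\delta^{r-1}\,\e e^{-I((t-X)^+)}.
\]

(iii) If $B=\{k+1\}$ with $k>b^2$, the total is at most $4N^2e^{-ab/2}\,\e e^{-I((t-X)^+)}$.

(iv) If $B=\{k+1\}$ and $X_{k+1}\le t-\bz$, the total is at most $4N^2\,\e[e^{-I(t-X)};X\le t-\bz]$.

By \eqref{Qlower} and Lemma~\ref{lem:small}, all four totals are $o(Q)$. What remains is included in $\sum_{k\le b^2}P_k$.
\end{proof}

\begin{lemma}\label{lem:upper}
We have $\sum_{0\le k\le b^2}P_k\le(1+o(1))\,Q\,\e\tau$.
\end{lemma}

\begin{proof}
On the events that define $P_k$ we have $\tau>k$, $\max_{j\le k}X_j\le b$ and $A_{k+1}\le bk^2\le b^5$. After the jump, the walk starts from $v=S_k+X_{k+1}>t-\bz$. It must then collect an area larger than $x-b^5$ before it leaves $(0,\infty)$ or makes a step above $b$. The restriction of $F$ to $(-\infty,b]$ is dominated by $F_0$. So, splitting according to the time at which this area is reached, we bound the conditional probability by $\hp(A(v)>x-b^5)$. We claim that, uniformly in $v>t-\bz$,
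\begin{equation}\label{shift}
\hp(A(v)>x-b^5)\le(1+o(1))\,G(t-v-1).
\end{equation}
For $v>2t$ the right side tends to one. For $v\le2t$ we have $A(v)\le\tau_v(2t+b\tau_v)$ $\hp$-almost surely. Thus $A(v)>x-b^5$ forces $\tau_v\ge ct/\sqrt b>b^5$, and then $A(v+1)\ge A(v)+\tau_v>x$. Proposition~\ref{prop:high} now gives \eqref{shift}.

By \eqref{lip}, uniformly in $y\ge0$,
\[
\e[G(t-X-y);X>t/2]=\int\oF\bigl((t-z-y)\vee\tfrac t2\bigr)p(z)\,dz\le(1+o(1))e^{\bl y}Q.
\]
We use this with $y=S_k+1$, and dominate the law of each of the first $k$ steps by $F_0$. The result is
\[
\sum_{k\le b^2}P_k\le(1+o(1))\,Q\,\Sigma,\qquad\Sigma:=\sum_{k\ge0}\he[e^{\bl S_k};\tau>k].
\]
Let $\varphi=e^{\Lambda(\bl)}<1$. Then $\Sigma<\infty$, and
\[
\varphi\Sigma=\sum_{k\ge0}\he[e^{\bl S_{k+1}};\tau>k]=\Sigma-1+\he e^{\bl S_\tau}.
\]
By Wald's identity,
\[
\Sigma=\frac{1-\he e^{\bl S_\tau}}{1-\varphi}\le\frac{\bl\,\hat a\,\he\tau}{1-\varphi}=(1+o(1))\he\tau .
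\]
Finally, $\he\tau\le\e\tau$, because $F_0$ is stochastically smaller than $F$.
\end{proof}

\noindent{\it Completion of the proof of Theorem~\ref{thm:main}.}
Lemmas~\ref{lem:reduce} and~\ref{lem:upper} give the upper bound. For the lower bound, note that $A(v)$ is nondecreasing in $v$ and in every increment. Hence $\pr(A(v)>x)\ge\hp(A(v)>x)$. Splitting according to the first jump above $t-\bz$, we get
\[
\pr(A_\tau>x)\ge\sum_{k\ge0}\pr\Bigl(\tau>k,\ \max_{j\le k}X_j\le t-\bz\Bigr)\int_{(t-\bz,\infty)}\hp(A(v)>x)\,F(dv).
\]
The sum tends to $\e\tau$. By Proposition~\ref{prop:high} and Lemma~\ref{lem:small}, the integral is asymptotic to $\e[G(t-X);X>t-\bz]\sim Q$.\qed

\section{Proofs of Theorem~\ref{thm:saddle} and Corollary~\ref{cor:weibull}}\label{sec:saddle}

\begin{proof}[Proof of Theorem~\ref{thm:saddle}]
Consider $V(z)=g(t-z)+I(z)$ on $[-t/2,\bz]$. There $g''(t-z)=o(1/t)$, so \eqref{Isecond} gives $V''=(1+o(1))\rho^{-2}$ away from $z=0$ and $z=\bz$. Moreover, $V'(0)=-g'(t)\le0$, and $V'(\bz)\ge1/b$ by \eqref{lip}. Hence $V'$ has a unique zero $z_t$. It lies in $[0,\bz)$, and $(\bz-z_t)/\rho\ge c\rho/b\to\infty$. With $\lambda=I'(z)$, the equation $V'(z)=0$ on $[0,\bz]$ is the equation in the theorem. Uniformly on $[-t/2,\bz]$,
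\[
V(z)=V(z_t)+(1+o(1))\frac{(z-z_t)^2}{2\rho^2},
\]
and therefore
\[
\int_{-t/2}^{\bz}\oF(t-z)p(z)\,dz\sim e^{-V(z_t)}.
\]
The integral over $z<-t/2$ is $o(\oF(t))=o(Q)$, and the integral over $z>\bz$ is $o(Q)$ by Lemma~\ref{lem:small}. It remains to use Theorem~\ref{thm:main} and the identity $I(z_t)=\lambda_tz_t-tK(\lambda_t)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weibull}]
Let $\alpha=1/(1-\beta)$ and $\varepsilon=t^{\beta-1}$, so that $\varepsilon^\alpha=1/t$ and $\varepsilon=o(\bl)$. Since $z_t=o(t)$, we have $\lambda_t\sim\beta\varepsilon$ and $z_t\sim\beta s^2t\varepsilon$. For $0\le z\le s^2t\varepsilon$ the maximum that defines $I(z)$ is attained below $2\varepsilon$. Hence
\begin{equation}\label{minimax}
V(z_t)=\min_{0\le z\le s^2t\varepsilon}\ \max_{0\le\lambda\le2\varepsilon}\bigl[(t-z)^\beta+\lambda z-tK(\lambda)\bigr].
\end{equation}

We have $|e^y-\sum_{j\le k}y^j/j!|\le C\min(|y|^k,|y|^{k+1})e^{y^+}$ and $k\le\alpha<k+1$. By \eqref{dom} and dominated convergence, the $\hp$-mean of this remainder at $y=\theta X_1$ is $o(\theta^\alpha)$. The first $k$ moments of $F_0$ and $F$ differ by $O(t^{-\infty})$. So, uniformly in $0<\theta\le2\varepsilon$,
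\[
\Lambda(\theta)=\sum_{j=1}^k\frac{\kappa_j\theta^j}{j!}+o(\theta\varepsilon^{\alpha-1}).
\]
It follows that $K=K_*+o(1/t)$ uniformly on $[0,2\varepsilon]$, where
\[
K_*(\lambda)=\lambda-\lambda\Bigl(1-\frac2a\sum_{j=2}^k\frac{\kappa_j\lambda^{j-1}}{(j+1)!}\Bigr)^{1/2}.
\]
Replacing $K$ by $K_*$ changes \eqref{minimax} by $o(1)$. Substituting $z=t\varepsilon u$ and $\lambda=\varepsilon l$, we obtain $V(z_t)=t^\beta+t\varepsilon^2\Psi(\varepsilon)+o(1)$, where
\[
\Psi(\varepsilon)=\min_{0\le u\le s^2}\ \max_{0\le l\le2}\Bigl[\frac{(1-\varepsilon u)^\beta-1}\varepsilon+lu-\frac{K_*(\varepsilon l)}{\varepsilon^2}\Bigr].
\]
The bracket is analytic near $\varepsilon=0$, where it equals $-\beta u+lu-s^2l^2/2$. The minimax of this quadratic is attained only at $(u,l)=(\beta s^2,\beta)$, which is an interior and nondegenerate critical point. By the implicit function theorem, $\Psi$ is analytic at $0$. Define the $c_j$ by
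\begin{equation}\label{cj}
\Psi(\varepsilon)=-\sum_{j\ge2}c_j\varepsilon^{j-2}.
\end{equation}
Since $t\varepsilon^j\to0$ for $j>k$, the expansion follows from Theorem~\ref{thm:saddle}.

Clearly $c_2=\beta^2s^2/2$. For $k\ge3$, the coefficient of $\lambda^3$ in $K_*$ is $\kappa_3/(24a)+s^4/8$. Differentiating the bracket in $\varepsilon$ at the critical point gives
\[
c_3=\frac{(1-\beta)\beta^3s^4}2+\beta^3\Bigl(\frac{\kappa_3}{24a}+\frac{s^4}8\Bigr).
\]
These are the stated values.
\end{proof}

\section{Proof of Theorem~\ref{thm:iff}}\label{sec:iff}

Note that $\sqrt{2x/a}=t/a$. We first need a lower bound for the tail of $\tau$. Let
\[
\Gamma_t(z)=\pr\Bigl(t+\min_{0\le j\le\lceil t/a\rceil}S_j>z\Bigr).
\]

\begin{lemma}\label{lem:tau}
For every $u$, $\Gamma_t(\rho u)\to\overline\Phi(u/\sqrt3)$. Furthermore,
\begin{equation}\label{taulower}
\pr(\tau>t/a)\ge(\e\tau+o(1))\,\e[\Gamma_t(t-X);X>t/2],
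\end{equation}
and there is a constant $M$ such that, for large $t$,
\begin{equation}\label{gap}
\Gamma_t(z)\ge e^{-2z^2/(5\rho^2)}\ge4G(z),\qquad M\rho\le z\le\bz .
\end{equation}
\end{lemma}

\begin{proof}
By time reversal, $S_n-\min_{j\le n}S_j$ has the law of $\max_{j\le n}S_j$, so it is tight. Since $\sigma^2t/a=3\rho^2$, the first claim follows from the central limit theorem. To get \eqref{taulower}, split according to the first jump above $t/2$, as in the lower bound for Theorem~\ref{thm:main}.

Cutting the walk into $r$ consecutive blocks shows that $\Gamma_t(z)\ge\Gamma_{t/r}(z/r)^r$ for $z<t$. Choose $r=\lceil z^2/(M\rho)^2\rceil\le2z^2/(M\rho)^2$. Then $z/r\le Ms\sqrt{t/r}$. Also $t/r\to\infty$ uniformly in $z$, because $\bz=o(t)$. If $M$ is large, the first claim gives
\[
\Gamma_{t/r}(z/r)\ge\overline\Phi(M/\sqrt3)-o(1)\ge e^{-M^2/5}.
\]
This proves the first inequality in \eqref{gap}. By \eqref{Isecond} and \eqref{G2}, $G(z)\le e^{-(1+o(1))z^2/(2\rho^2)}$ in the same range. This gives the second inequality when $M$ is large.
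\end{proof}

We will use the following weakening of \eqref{sqrt}:
\begin{equation}\label{weak}
\oF(y-\sqrt y)=O(\oF(y)).
\end{equation}
Under \eqref{weak}, $\log\oF(y)$ changes by $O(1)$ when $\sqrt y$ changes by $1/2$. Therefore $\oF(t)\ge ce^{-C\sqrt t}$ and
\begin{equation}\label{ft}
f_t(u):=\frac{\oF(t-\rho u)}{\oF(t)}\le Ce^{Cu^+},\qquad u\in\mathbb R.
\end{equation}
By Helly's theorem, every sequence $t\to\infty$ has a subsequence along which $f_t$ converges pointwise to a nondecreasing function $f$ with $f(0)=1$. We call any such $f$ a \emph{limit profile}.

\begin{lemma}\label{lem:gauss}
If \eqref{weak} holds, then
\[
\pr(A_\tau>x)\sim\e\tau\,\e\oF(t-\rho\xi),\qquad\pr(\tau>t/a)\sim\e\tau\,\e\oF(t-\sqrt3\rho\xi).
\]
\end{lemma}

\begin{proof}
We may assume that $f_t\to f$. By \eqref{ft}, $\e f_t(w\xi)\to\e f(w\xi)\ge1/2$ for every $w>0$. By \eqref{Ilower} and dominated convergence, $Q/\oF(t)\to\e f(\xi)$. So the first relation follows from Theorem~\ref{thm:main}.

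Lemma~\ref{lem:tau} and Fatou's lemma give
\[
\liminf\frac{\pr(\tau>t/a)}{\oF(t)}\ge\e\tau\,\e f(\sqrt3\xi).
\]
For the upper bound let $n=\lfloor t/a\rfloor$, $B=\{j\le n:X_j>b\}$ and $U_r=(t+S_{n-r})/\rho$. For small $\theta\ge0$ we have $\Lambda(\theta)\le-a\theta+\sigma^2\theta^2$. Hence, for each fixed $\eta>0$,
\begin{equation}\label{Ur}
\he e^{\eta U_r}\le C_\eta2^r,\qquad 0\le r\le n.
\end{equation}
The event $\{\tau>n\}$ implies $S_n>0$. Its part with $B=\emptyset$ has probability at most $e^{n\Lambda(1/b)}\le e^{-ct/b}=o(\oF(t))$. By Lemma~\ref{lem:conv}, \eqref{ft} and \eqref{Ur}, its part with $|B|\ge2$ has probability at most
\[
\sum_{r=2}^nn^r\delta^{r-1}\,\he\oF(-S_{n-r})\le C\oF(t)\sum_{r\ge2}(2n)^r\delta^{r-1}=o(\oF(t)).
\]
Finally, deleting the single large step gives
\[
\sum_{k=0}^{n-1}\pr(\tau>n,B=\{k+1\})\le\sum_{k\ge0}\he[\oF(-S_{n-1});\tau>k]=\oF(t)\,\he[\tau f_t(U_1)].
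\]
Under $\hp$, the pair $(\tau,U_1)$ converges in law to $(\tau,\sqrt3\xi)$ with independent components. We have $\he\tau^2\le\e\tau^2$, which is finite because $\e(X^+)^2<\infty$; see~\cite[Chapter 3]{Gut}. By \eqref{ft} and \eqref{Ur}, every moment of $f_t(U_1)$ is bounded in $t$. Thus $\tau f_t(U_1)$ is uniformly integrable, and its mean tends to $\e\tau\,\e f(\sqrt3\xi)$.
\end{proof}

\noindent{\it Completion of the proof of Theorem~\ref{thm:iff}.}
If \eqref{sqrt} holds, then \eqref{weak} holds and the only limit profile is $f\equiv1$. Lemma~\ref{lem:gauss} then gives both \eqref{onejump} and \eqref{conj}.

For the converse, we first show that each of these relations implies \eqref{weak}. For \eqref{onejump} this follows from Theorem~\ref{thm:main} and the bound $Q\ge\oF(t-\sqrt t)G(\sqrt t)\ge c\oF(t-\sqrt t)$. Now assume \eqref{conj}. By Theorem~\ref{thm:main} and \eqref{taulower},
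\begin{equation}\label{QGamma}
Q\ge(1+o(1))\,\e[\Gamma_t(t-X);X>t/2].
\end{equation}
Together with \eqref{gap}, this yields
\[
\e[G(t-X);t-\bz<X\le t-M\rho]\le(1/4+o(1))Q.
\]
By Lemma~\ref{lem:small} it follows that $Q\le2\oF(t-M\rho)$. On the other hand, \eqref{QGamma} and the first claim of Lemma~\ref{lem:tau} give $Q\ge c\oF(t-M\rho-\sqrt t)$. Putting $y=t-M\rho$, we obtain \eqref{weak}.

Now let $f_t\to f$ along a sequence. For fixed $w\in\mathbb R$, apply Lemma~\ref{lem:gauss} at $t-\rho w$ in place of $t$, and divide by $\oF(t)$. By \eqref{ft} and dominated convergence, \eqref{onejump} and \eqref{conj} become, respectively,
\[
\e f(w+\xi)=f(w)\qquad\text{and}\qquad\e f(w+\xi)=\e f(w+\sqrt3\xi),\qquad w\in\mathbb R.
\]
In either case the nonnegative nondecreasing function $h(w)=\e f(w+\xi)$ is harmonic for a centred Gaussian random walk, whose step variance is $1$ or $2$ respectively. Along this walk $h$ is a nonnegative martingale, so it converges almost surely. The walk oscillates between $-\infty$ and $+\infty$, and hence $h(-\infty)=h(+\infty)$. Since $f$ is monotone and $h(\pm\infty)=f(\pm\infty)$, we get $f\equiv1$. As this is true for every limit profile, $f_t(1/s)\to1$, which is \eqref{sqrt}.

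It remains to prove \eqref{ratio}. For $\beta<1/2$, condition \eqref{sqrt} holds. For $\beta=1/2$, condition \eqref{weak} holds and $f(u)=e^{su/2}$. By Lemma~\ref{lem:gauss} the limit is then $e^{s^2/8-3s^2/8}=e^{-\sigma^2/(12a)}$. For $\beta>1/2$ we have $z_t\sim\beta s^2t^\beta$, so $z_t/\rho\to\infty$. Theorem~\ref{thm:saddle} and Lemma~\ref{lem:tau} give
\[
\pr(A_\tau>x)\le C\oF(t-z_t)e^{-(1+o(1))z_t^2/(2\rho^2)},\qquad
\pr(\tau>t/a)\ge c\oF(t-z_t)e^{-2z_t^2/(5\rho^2)},
\]
and the ratio tends to zero.\qed

\end{document}
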